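\documentclass[a4paper,10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Flows with discontinuous or barely continuous stress]
{Three-dimensional generalized Newtonian flows with discontinuous or
barely continuous stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct unforced steady Stokes flows in $\R^3$ whose viscosity
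depends only on the modulus of the symmetric gradient. For the power law
with any large exponent $p$, the stress and the pressure have a H\"older
exponent smaller than $\exp(-\sigma p^{1/3})$, where $\sigma>0$ is an
absolute constant. In particular, the analogue of the $C^{p'}$-conjecture
is false for the $p$-Stokes system. For the potential
$\frac1p(|\bD\bu|-1)_+^p$ with any $p>1$, the stress and the pressure are
discontinuous, in contrast with the continuity theorem for the full
gradient.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the interior regularity of weak solutions of
the generalized Stokes system
\begin{equation}\label{stokes}
\begin{aligned}
-\divo\bS(\bD\bu)+\nabla P&=\bff\qquad&&\text{in }\Omega,\\
\divo\bu&=0&&\text{in }\Omega,
\end{aligned}
\end{equation}
in a domain $\Omega\subset\R^3$. Here $\bu$ is the velocity, $P$ the
pressure, $\bD\bu=\frac12(\nabla\bu+\nabla\bu^\top)$, and
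$\bS(\bD)=\nu(|\bD|)\bD$. The main example is the $p$-Stokes system, where
\begin{equation}\label{power}
\bS(\bD)=|\bD|^{p-2}\bD .
\end{equation}

A guiding question is how much of the theory of the $p$-Laplace system
survives when the gradient is replaced by its symmetric part and a
pressure is added. On the level of $L^2$-estimates for second derivatives
a great deal survives. For the system without pressure, Berselli and
R\r u\v zi\v cka~\cite{BR} proved for $p\le2$ that
$|\bD\bu|^{(p-2)/2}\bD\bu$ belongs to $W^{1,2}$ up to the boundary, just as
for the $p$-Laplacian; see~\cite{BD} for all $p>1$, and \cite{BR17} for
results on~\eqref{stokes}. In three dimensions such estimates do not give
continuity of $\bD\bu$.

For the full gradient, continuity comes from the radial structure of the
nonlinearity. Solutions of the $p$-Laplace system are of class
$C^{1,\alpha}$ by Uhlenbeck's theorem \cite{Uh,AF}. For $p>2$ the stress is
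even expected to be $C^1$, and bounded forces are expected to produce
solutions of class $C^{p'}=C^{1,1/(p-1)}$; see~\cite{BDN} for these
conjectures and for recent progress. For scalar equations they hold in the
plane \cite{IM,ATU} and, for large $p$, in every dimension \cite{MWZ}
(cf.~\cite[Section 1.3]{BDN}). The radial structure also suffices when the
potential is flat on a ball. For $\frac1p(|\nabla\bu|-1)_+^p$ the stress is
continuous, for equations \cite{SV,CF} as well as for systems, in all
dimensions and for all $p>1$~\cite{BDGP}.

For \eqref{stokes}, H\"older continuity of $\bD\bu$ is known in the plane
\cite{KMS,DKS}. In higher dimensions the problem is recorded as open in
\cite{BD,ISSV}, already for the system without pressure, and \cite{ISSV}
settles that case for $p$ close to $2$. The singular minimizers of
\cite{SY} in three dimensions belong to integrands without radial
structure. The Poiseuille flow $|x_2|^{p'}\be_1$ solves the unforced
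$p$-Stokes system and has linear stress and pressure. It is thus natural to
guess that $C^{p'}$ is the optimal regularity for shear thickening fluids
too.

We show that in three dimensions this is far from true. The H\"older
exponent of the stress, which would be $1$ under this guess, can be smaller
than every negative power of $p$.

\begin{theorem}\label{thm:power}
There are absolute constants $p_0>4$ and $\sigma>0$ with the following
property. Let $p\ge p_0$ and let $\bS$ be given by \eqref{power}. Then
there exist a number
\begin{equation*}
0<\beta<\exp(-\sigma p^{1/3})
\end{equation*}
and a weak solution $(\bu,P)$ of \eqref{stokes} in $\R^3$ with
$\bff=\mathbf 0$, such that $\bu$ is positively homogeneous of degree
$1+\frac{\beta}{p-1}$, while $\bS(\bD\bu)$ and $P$ are positively
homogeneous of degree $\beta$. The solution is axially symmetric and real
analytic in $\R^3\setminus\{0\}$. Moreover, $\bD\bu\neq\mathbf0$ in
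$\R^3\setminus\{0\}$ and $P\not\equiv0$.

In particular, for every $\mu\in(\beta,1]$ we have, in each neighbourhood of
the origin,
\begin{equation*}
\bu\notin C^{1,\frac{\mu}{p-1}},\qquad
\bS(\bD\bu),\,P\notin C^{0,\mu},\qquad
\bS(\bD\bu),\,P\notin W^{1,\frac{3}{1-\beta}}.
\end{equation*}
\end{theorem}

When the potential is flat on a ball, the same mechanism destroys
continuity altogether. Thus the theorem of \cite{BDGP} has no counterpart
for three-dimensional fluids.

\begin{theorem}\label{thm:flat}
Let $p\in(1,\infty)$ and $\bS(\bD)=(|\bD|-1)_+^{p-1}\,\bD/|\bD|$. There is a
weak solution $(\bu,P)$ of \eqref{stokes} in $\R^3$ with $\bff=\mathbf0$
such that $\bu$ is Lipschitz continuous and positively homogeneous of
degree one, while $\bS(\bD\bu)$ and $P$ are homogeneous of degree zero and
continuous in $\R^3\setminus\{0\}$. For some $\theta_0\in(0,\frac\pi2)$ and
$P_0>0$,
\begin{equation*}
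\begin{aligned}
&\bS(\bD\bu)=\mathbf0,\quad P=\pm P_0\qquad
&&\text{if }\pm x_3>|\bx|\cos\theta_0,\\
&\bS(\bD\bu)\neq\mathbf0&&\text{if }|x_3|<|\bx|\cos\theta_0 .
\end{aligned}
\end{equation*}
In particular, the stress and the pressure are discontinuous at the origin.
\end{theorem}

Both examples extend to higher dimensions by adding dummy variables. The
first one has the following consequence for the no-slip problem and for the
non-degenerate stress tensors
$\bS_\delta(\bD)=(\delta+|\bD|)^{p-2}\bD$.

\begin{corollary}\label{cor}
Let $p$ and $\beta$ be as in Theorem~\ref{thm:power}, and let
$\Omega\ni0$ be a bounded smooth domain. There is $\bff\in C^1_0(\Omega)$,
vanishing near $0$, for which the weak solutions
$\bv_\delta\in W^{1,p}_0(\Omega)$ of \eqref{stokes} with $\bS=\bS_\delta$
behave as follows. Near $0$ the solution $\bv_0$ coincides with $\bu$. For
every $\mu\in(\beta,1]$ and every ball $B\subset\Omega$ centred at $0$ we have
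$\|\bS_\delta(\bD\bv_\delta)\|_{C^{0,\mu}(B)}\to\infty$ as $\delta\to0$.
\end{corollary}

We do not decide whether all solutions of the three-dimensional $p$-Stokes
system are of class $C^{1,\alpha}$ for some $\alpha(p)>0$.
Theorem~\ref{thm:power} shows how small such an exponent would have to be.
Theorem~\ref{thm:flat} shows that convexity and radial structure alone do
not yield continuity of the stress.

In both flows, two cones of negligible viscosity meet at the origin. They
carry different pressures and are separated by a strongly sheared
equatorial wedge. Inside the cones the radial velocity is almost
independent of the polar angle, and incompressibility then forces
$|\bD\bu|$ to grow towards the wedge. We reduce \eqref{stokes} to ordinary
differential equations and use shooting, which is a classical approach to
homogeneous $p$-harmonic functions (see \cite{KS} for a recent instance).
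For the power law, the trajectory we need follows a repelling slow curve
for a long time, like the canards of~\cite{BCDD}. This produces an
exponentially large viscosity contrast, and with it the small exponent.

\section{Preliminaries}
Here we fix the notation, derive the ordinary differential equations, and
collect the facts about them that are needed later.

\subsection{Notation}
A weak solution of \eqref{stokes} is a pair
$(\bu,P)\in W^{1,p}_{\rm loc}\times L^{p'}_{\rm loc}$ solving the system in
the sense of distributions. We use the Euclidean norm for tensors, and
spherical coordinates $(r,\theta,\phi)$ with $\theta$ measured from the
positive $x_3$-axis. A prime on a function denotes differentiation with
respect to its argument. The constants $C$, and those implied by
$O(\cdot)$, are absolute unless a dependence is indicated.

It is convenient to evaluate the viscosity at $\sqrt{2/3}\,|\bD\bu|$ instead
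of $|\bD\bu|$. This is harmless, since multiplying $(\bu,P)$ by
$\sqrt{2/3}$ then gives a solution of \eqref{stokes}. We treat in parallel
the two cases
\begin{align}
\nu(N)&=N^{p-2},&&p>2,\quad \beta\ge0,\quad \gamma=\tfrac{\beta}{p-1},
\label{caseA}\\
\nu(N)&=(N-1)_+^{p-1}/N,&&p>1,\quad \beta=\gamma=0,\label{caseB}
\end{align}
and we write $b:=\frac{3+\gamma}2$.

\subsection{Homogeneous axially symmetric flows}
We look for velocities of the form
\begin{equation}\label{ansatz}
\bu=r^{1+\gamma}\big(U(\theta)\,\be_r-V(\theta)\,\be_\theta\big).
\end{equation}
The condition $\divo\bu=0$ reads $V'+V\cot\theta=2bU$. Set
\begin{equation}\label{def}
\begin{gathered}
s:=\tfrac12(\gamma V-U'),\qquad d:=bU-V\cot\theta,\\
N^2:=(1+\gamma)^2U^2+\tfrac43(d^2+s^2),\qquad a:=\nu(N),\qquad \tau:=as .
\end{gathered}
\end{equation}
On the unit sphere the non-zero components of $\bD\bu$ are
\begin{equation*}
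D_{rr}=(1+\gamma)U,\quad D_{\theta\theta}=-\tfrac{1+\gamma}2U-d,\quad
D_{\phi\phi}=-\tfrac{1+\gamma}2U+d,\quad D_{r\theta}=-s .
\end{equation*}
Thus $N=\sqrt{2/3}\,|\bD\bu|$ there, and $a$ is the viscosity. We write the
pressure as
\begin{equation}\label{pressure}
P=-r^\beta\big(\Sigma(\theta)+a(\tfrac{1+\gamma}2U+d)\big).
\end{equation}
The full stress $\bT$ is then homogeneous of degree $\beta$, and on the unit
sphere
\begin{equation*}
T_{\theta\theta}=\Sigma,\quad T_{\phi\phi}=\Sigma+2ad,\quad
T_{rr}=\Sigma+a\big(\tfrac32(1+\gamma)U+d\big),\quad T_{r\theta}=-\tau .
\end{equation*}
Away from the axis, $\divo\bT=\mathbf0$ amounts to
\begin{align*}
(2+\beta)T_{rr}-T_{\theta\theta}-T_{\phi\phi}+T_{r\theta}'
+T_{r\theta}\cot\theta&=0,\\
(3+\beta)T_{r\theta}+T_{\theta\theta}'
+(T_{\theta\theta}-T_{\phi\phi})\cot\theta&=0 .
\end{align*}
The second equation is
\begin{equation}\label{Sigma}
\Sigma'=2ad\cot\theta+(3+\beta)\tau .
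\end{equation}
With $q:=-\beta\Sigma$ and
$\rho:=\big(3\gamma+\frac32\beta(1+\gamma)\big)U+\beta d$ we arrive at
\begin{equation}\label{ode}
\begin{aligned}
U'&=-2s+\gamma V,&\qquad
(\tau\sin\theta)'&=\big(a(3U+\rho)-q\big)\sin\theta,\\
(V\sin\theta)'&=2bU\sin\theta,&
q'&=-\beta\big(2ad\cot\theta+(3+\beta)\tau\big).
\end{aligned}
\end{equation}

We regard \eqref{ode} as a system for $(U,V,\tau,q)$, in which $s$ is
recovered from $\tau=\nu(N)s$. Since $(N\nu(N))'>0$ where $\nu(N)>0$, the
map $s\mapsto\nu(N)s$ has a positive derivative there. Hence the system is
analytic in $\{(U,d,\tau)\ne0\}$ in case \eqref{caseA}, and in $\{\tau>0\}$
in case \eqref{caseB}. A solution of \eqref{ode} yields a flow if
$\beta>0$, with $\Sigma=-q/\beta$. It also yields one if $\beta=0$ and
$q=0$, with $\Sigma$ taken from \eqref{Sigma}.

The system is invariant under
$(\theta,U,V,\tau,q)\mapsto(\pi-\theta,-U,V,\tau,-q)$. A solution on the
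northern hemisphere can therefore be continued by reflection, analytically
across the equator, if
\begin{equation}\label{equator}
d(\tfrac\pi2)=0,\qquad q(\tfrac\pi2)=0,\qquad \tau(\tfrac\pi2)>0 .
\end{equation}
Note that $d(\frac\pi2)=bU(\frac\pi2)$.

\subsection{Some identities and their consequences}
From \eqref{def} and \eqref{ode} we get
\begin{equation}\label{d}
(d\sin^2\theta)'=\big((1+b\gamma)V-2bs\big)\sin^2\theta,\qquad
\Big(\frac V{\sin\theta}\Big)'=\frac{2d}{\sin\theta}.
\end{equation}
For $\gamma=0$, the profile with $U\equiv1$ that is regular at the pole has
$s\equiv0$ and
\begin{equation}\label{plateau}
V=V_0:=3\tan\tfrac\theta2,\qquad d=d_0:=\tfrac32\tan^2\tfrac\theta2 .
\end{equation}
We call it the \emph{plateau}.

Where $a>0$ we put
\begin{equation*}
\begin{gathered}
z:=\frac qa,\qquad \ell:=\frac{a'}a,\qquad
m:=\frac{3N\nu(N)}{4\nu'(N)},\\
X:=3U+\rho-z-s\cot\theta,\qquad
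B:=dd'+\tfrac34(1+\gamma)^2UU'+\tfrac32Us .
\end{gathered}
\end{equation*}
For $\beta\le1$ we have $B=dd'+O\big(\beta|U|(|s|+|V|)\big)$. The equation
for $\tau$ and the definition of $N$ give
\begin{equation}\label{basic}
s'+s\ell=X,\qquad m\ell=\tfrac34NN'=ss'-\tfrac32Us+B .
\end{equation}
If $\nu'(N)>0$, then $m>0$, and solving for $s'$ and $\ell$ we find
\begin{align}
(m+s^2)\,s'&=mX+\tfrac32Us^2-sB,\label{s}\\
(m+s^2)\,\ell&=s\big(X-\tfrac32U\big)+B.\label{l}
\end{align}
Finally,
\begin{equation}\label{z}
z'=-\ell z-\beta\big(2d\cot\theta+(3+\beta)s\big).
\end{equation}

The shooting arguments are based on the sign of $d$. The first lemma will
exclude that $d$ touches zero before the equator. The second shows that $d$
becomes negative once the solution leaves the plateau near the pole.

\begin{lemma}\label{lem:contact}
Let $\beta$ be small. Suppose that at some $\theta\in(0,\frac\pi2)$ a
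solution of \eqref{ode} satisfies $a>0$, $U>0$ and $d=d'=0$. Then, at this
point,
\begin{equation}\label{contact}
V=bU\tan\theta,\qquad 2s=(1+b\gamma)U\tan\theta .
\end{equation}
If in addition $q\le\frac12\tau\cot\theta$, then $d''<0$.
\end{lemma}
\begin{proof}
The relations \eqref{contact} follow from \eqref{def} and \eqref{d}. They
give $V'=bU$ and $U'=-2s/(1+b\gamma)$. The assumption on $q$ means
$z\le\frac14(1+b\gamma)U$, so that $X\ge2U$.

Put $k:=4\nu'(N)/(3N\nu(N))$ and
$\omega:=\frac32(1+\gamma)^2/(1+b\gamma)=\frac32+O(\beta)$. Then
$\ell=\frac34kNN'=ks(s'-\omega U)$, and \eqref{basic} yields
\begin{equation*}
(1+ks^2)(s'-\omega U)=X-\omega U>0 .
\end{equation*}
Here $a(1+ks^2)=\partial_s(\nu(N)s)>0$, and thus $s'>U$. By \eqref{d} we
conclude that $d''=b\big((1+b\gamma)U-2s'\big)<0$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $\vartheta>0$ be small and $d(\vartheta)\le\vartheta^2$. If
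$(1+b\gamma)V\le2\theta$ and $s\ge\max\{0,\theta-3\vartheta\}$ on
$[\vartheta,12\vartheta]$, then $d(12\vartheta)<0$.
\end{lemma}
\begin{proof}
By \eqref{d} we have $(d\sin^2\theta)'\le(9\vartheta-\theta)\sin^2\theta$.
Hence the value of $\vartheta^{-4}d\sin^2\theta$ at $12\vartheta$ is at most
$1+\int_1^{12}(9-x)x^2\,dx+O(\vartheta^2)=-\frac74+O(\vartheta^2)$.
\end{proof}

\subsection{Existence of solutions regular at the pole}
\begin{proposition}\label{prop:pole}
In case \eqref{caseA} let $c\in\R$ and $\beta\in[0,1]$. There is a unique
solution of \eqref{ode} with
\begin{equation*}
U(0)=\tfrac1{1+\gamma},\qquad q(0)=c
\end{equation*}
such that $U$, $q$, $V/\sin\theta$, $\tau/\sin\theta$ and $d/\sin^2\theta$
are analytic functions of $\cos\theta$ near $\theta=0$. It depends
continuously on $(c,\beta)$ and satisfies $a(0)=1$ and
$s'(0)=\frac{3-c}2+O(\beta)$. It can be continued in $[0,\frac\pi2]$ as long
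as $(U,d,\tau)$ stays away from $0$.
\end{proposition}
\begin{proof}
Let $t=1-\cos\theta$, $\bar\tau=\tau/\sin\theta$ and
$\bar d=d/\sin^2\theta$. Then $\sin^2\theta=t(2-t)$ and
$\bar V:=V/\sin\theta=(bU-d)/(1-t)$. By the implicit function theorem, $a$
is an analytic function of $(t,U,\bar\tau,\bar d,\beta)$ near $t=0$ for
$U>0$. At $t=0$ it depends only on $U$ and $\beta$. For
$\theta<\frac\pi2$ the equation for $V$ is equivalent to the first equation
in \eqref{d}. So \eqref{ode} becomes
\begin{align*}
U_t&=-2\bar\tau/a+\gamma\bar V,\\
q_t&=-\beta\big(2a(1-t)\bar d+(3+\beta)\bar\tau\big),\\
\big(t(2-t)\bar\tau\big)_t&=a(3U+\rho)-q,\\
\big(t^2(2-t)^2\bar d\big)_t&=t(2-t)\big((1+b\gamma)\bar V-2b\bar\tau/a\big).
\end{align*}
This is an analytic system $tY_t=\Phi(t,Y)$ for $Y=(U,q,\bar\tau,\bar d)$.
The condition $\Phi(0,Y(0))=0$ determines $\bar\tau(0)=\frac{3-c}2+O(\beta)$
and $\bar d(0)$. The matrix $\partial_Y\Phi(0,Y(0))$ is triangular with
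diagonal $(0,0,-1,-2)$. When no eigenvalue of this matrix is a positive
integer, the theorem of Briot and Bouquet (see \cite[Chapter~4]{IKSY})
provides a unique analytic solution with the given value $Y(0)$. Its
majorant proof is locally uniform in parameters, which gives the continuous
dependence.

Away from the pole, $H=|U|^{p-1}+|V|^{p-1}+|\tau|+|q|$ satisfies
$|H'|\le C(p,\theta)H$, because $|s|^{p-1}\le|\tau|$. So the solution does
not blow up.
\end{proof}

For $c=\beta=0$ this solution is the linear flow
$(-\frac{x_1}2,-\frac{x_2}2,x_3)$, which does not satisfy \eqref{equator}.

\section{Proof of the main results}
Until Section~\ref{sec:flat} we are in case \eqref{caseA} with $p$ large. We
set
\begin{equation*}
h:=\Big(\frac3{4(p-2)}\Big)^{1/6},\qquad\text{so that}\qquad m=h^6N^2,
\end{equation*}
and consider the solutions from Proposition~\ref{prop:pole} with
\begin{equation*}
0\le c\le\tfrac9{10},\qquad 0\le\beta\le e^{-1/h}.
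\end{equation*}
By $o(1)$ we denote quantities tending to zero as $p\to\infty$, uniformly in
$(c,\beta)$ and in the stated range of $\theta$. Note that $\beta$ is
smaller than any fixed power of $h$.

We first follow the solutions through a polar cap of size $O(h)$, where they
are steered onto the plateau. Then we determine whether they stay on it,
and finally we select $c$ and $\beta$.

The following consequence of \eqref{ode} and \eqref{d} is used throughout.
If $s=O(h)$ on an interval of length $O(h)$ starting at $0$, then on this
interval
\begin{equation}\label{small}
\begin{gathered}
U,\,N=1+O(h^2),\qquad V=\big(\tfrac32+O(h^2)\big)\theta,\\
d=O(h\theta),\qquad d'=O(h),\qquad B=O(h^2\theta)+O(\beta|s|).
\end{gathered}
\end{equation}

\subsection{Estimates in the polar cap}
Recall that $z(0)=c<1$. Let $\theta_*=\theta_*(c,\beta)$ be the first angle
in $[0,2h]$ at which $z=1$. If there is none, let $\theta_*=2h$.

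\begin{proposition}\label{prop:cap}
The solution exists on $[0,\theta_*]$ and satisfies there
\begin{equation}\label{cap}
s=\tfrac32\theta+O(h^3),\qquad z\le(c+\beta)h^{-C}.
\end{equation}
The function $\theta_*$ is continuous. Moreover, $\theta_*=2h$ if
$c\le\beta$, and $\theta_*=O(h^3)$ if $c=\frac9{10}$.
\end{proposition}
\begin{proof}
Consider the maximal interval in $[0,2h]$, starting at $0$, on which
\begin{equation*}
\tfrac34\theta\le s\le2\theta,\qquad -\tfrac12\le z\le1 .
\end{equation*}
It is non-trivial by Proposition~\ref{prop:pole}. On it, \eqref{small} holds,
$B=O(h^2s)$, and $X=3-z-s/\theta+O(h^2)$. From \eqref{l} we get
$|\ell|\le C\theta/(h^6+\theta^2)$, so that
$\int|\ell|\,d\theta\le C\log\frac1h$. Since $z'=-\ell z+O(\beta\theta)$, it
follows that
\begin{equation*}
-\beta h^{-C}\le z\le(c+\beta)h^{-C}.
\end{equation*}
By \eqref{s}, $s'$ is a convex combination of $X$ and $\frac32+O(h^2)$, with
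weight $m/(m+s^2)$ on $X$. Hence $s'>1$ where $s=\frac34\theta$, and $s'<2$
where $s=2\theta$. The interval can therefore end only at $\theta_*$. The
same formula gives
\begin{equation*}
s'=\tfrac32+O(h^2)+O\Big(\frac{h^6}{h^6+\theta^2}\Big).
\end{equation*}
This proves \eqref{cap}, and with it the assertion for $c\le\beta$.

Where $z\ge\frac45$ we have $X-\frac32U\le-\frac1{20}+o(1)$. There \eqref{l}
and \eqref{z} yield
\begin{equation*}
z'\ge\frac{\theta}{C(h^6+\theta^2)} .
\end{equation*}
So the level $z=1$ is reached transversally, which implies the continuity of
$\theta_*$. For $c=\frac9{10}$, integrating this inequality gives
$\theta_*=O(h^3)$.
\end{proof}

\subsection{Reversal of the shear}
Beyond $\theta_*$ the shear rate $s$ changes sign abruptly and then returns
to zero. As a result, $d$ becomes positive and increasing.

\begin{proposition}\label{prop:reversal}
There is an absolute constant $\eta\in(0,1)$ with the following property. If
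$\frac h{100}\le\theta_*<2h$, then there is an angle
$\vartheta=(2e^{3/2}+o(1))\,\theta_*$ such that the solution exists on
$[0,\vartheta]$, satisfies $s=O(h)$ there, and
\begin{equation}\label{crest}
s(\vartheta)=0,\qquad
d(\vartheta)=\big(\tfrac9{16}+o(1)\big)\vartheta^2,\qquad
0<z(\vartheta)\le\tfrac32-\eta .
\end{equation}
\end{proposition}
\begin{proof}
It suffices to argue along an arbitrary sequence of admissible
$(p,c,\beta)$ with $p\to\infty$.

\emph{Step 1: The limit problem.} Let $a_*$ and $N_*$ be the values of $a$
and $N$ at $\theta_*$. Then $q(\theta_*)=a_*$. We use the variable
$t=\theta/\theta_*$, denote derivatives in $t$ by a dot, and set
\begin{equation*}
\hat s=\frac s{\theta_*},\quad A=\frac a{a_*},\quad w=A\hat s,\quad
E=\frac{\frac34\big(N_*^2-(1+\gamma)^2U^2\big)-d^2}{\theta_*^2}.
\end{equation*}
The constitutive law becomes
\begin{equation}\label{law}
A=\Big(1+\frac{4\theta_*^2}{3N_*^2}\,(\hat s^2-E)\Big)^{(p-2)/2},
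\qquad\text{where } p\,\theta_*^2\to\infty .
\end{equation}
Let $(w,E)$ range in a compact subset of $\{E>0\}$. Then
$|\hat s|\le\max\{\sqrt E,|w|\}$. Fix $\varepsilon>0$. By \eqref{law}, the
inequality $\hat s^2\ge E+\varepsilon$ is eventually impossible, while
$\hat s^2\le E-\varepsilon$ forces $A\to0$ and $w\to0$. Since
$A|\hat s|=|w|$, we conclude that $A-|w|/\sqrt E\to0$ uniformly. We also
conclude that $\hat s-\sqrt E\sgn w\to0$ uniformly on sets where $|w|$ is
bounded below.

As long as $t\le10$ and $(w,E)$ stays in such a compact set, \eqref{ode} and
\eqref{small} give $q/a_*=1+o(1)$ and
\begin{equation*}
\dot w=3A-1-\frac wt+o(1),\qquad \dot E=3\hat s+o(1).
\end{equation*}
Moreover, $w(1)\to\frac32$ and $E(1)\to\frac94$ by \eqref{cap}. Thus $w$ and
$E$ are uniformly Lipschitz. Every uniform limit satisfies
\begin{equation*}
\dot w=\frac{3|w|}{\sqrt E}-1-\frac wt,\qquad\text{and}\qquad
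\dot E=3\sqrt E\sgn w\quad\text{where }w\ne0 .
\end{equation*}
Since $\dot w=-1$ at each zero of $w$, there is at most one zero. So the
limit is unique, and it can be computed. With $t_0=e^{3/2}$ it is given by
\begin{align*}
\sqrt E&=\tfrac32t,& w&=t\big(\tfrac32-\log t\big)
&&\text{for }1\le t\le t_0,\\
\sqrt E&=\tfrac32(2t_0-t),&
w&=-\frac{(2t_0-t)^2}{t}\int_{t_0}^t\frac{\xi\,d\xi}{(2t_0-\xi)^2}
&&\text{for }t_0\le t<2t_0 .
\end{align*}
Given $T<2t_0$, we take as compact set a neighbourhood of this orbit over
$[1,T]$. It follows that the solutions eventually exist on $[1,T]$ and
converge uniformly there. The bound on $\hat s$ does not depend on $T$.

As $t\uparrow2t_0$, the limit satisfies $\hat s\uparrow0$ and
$A=|w|/\sqrt E\to\frac23$. By \eqref{d} and \eqref{cap}, the limit of
$t^2d/\theta_*^2$ tends to
\begin{equation*}
\int_0^{2t_0}\big(\tfrac32t-3\hat s\big)t^2\,dt
=-\int_0^{t_0}3t^3\,dt+\int_{t_0}^{2t_0}(9t_0-3t)t^2\,dt
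=\tfrac9{16}(2t_0)^4 .
\end{equation*}
Letting $T\uparrow2t_0$ slowly enough, we obtain angles
$\theta_1=(2t_0+o(1))\theta_*$ at which
\begin{equation*}
s=o(h),\qquad s\le-h^2,\qquad z=\tfrac32+o(1),\qquad
d=\big(\tfrac9{16}+o(1)\big)\theta_1^2 .
\end{equation*}

\emph{Step 2: The return to $s=0$.} Consider the maximal interval starting at
$\theta_1$ on which
\begin{equation*}
\theta\le\theta_1+|s(\theta_1)|,\qquad s(\theta_1)\le s\le0,\qquad
0\le z\le\tfrac74 .
\end{equation*}
Its length is $o(h)$. On it we have $d=(\frac9{16}+o(1))\theta^2$, and hence
$d'=(\frac38+o(1))\theta$ by \eqref{d}. Therefore $B=(\lambda+o(1))h^3$, where
$\lambda:=\frac{27}{128}(\theta_1/h)^3$ lies between two positive absolute
constants. Since $X=3-z+o(1)$, the identities \eqref{s} and \eqref{l} give
\begin{equation}\label{return}
1<s'\le C,\qquad
(m+s^2)\,\ell=|s|\big(z-\tfrac32+o(1)\big)+(\lambda+o(1))h^3 .
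\end{equation}
In particular $\int|\ell|\,d\theta\le C\log\frac1h$, and \eqref{z} shows that
$z\ge h^C$. For each fixed $\varepsilon>0$ and large $p$ we have $z'<0$ where
$z\ge\frac32+\varepsilon$. Hence $z\le\frac32+o(1)$. The interval thus ends
at an angle $\vartheta$ with $s(\vartheta)=0$.

The last part of the interval, on which $-h^3\le s\le0$, has length at least
$h^3/C$. Let $\eta_1=\frac12\min\{\lambda,1\}$. At the points of this part
where $z\ge\frac32-\eta_1$, \eqref{return} gives $\ell\ge\lambda/(5h^3)$, and
so $z'\le-\lambda/(6h^3)$. Consequently
\begin{equation*}
z(\vartheta)\le\max\Big\{\tfrac32-\eta_1,\
\tfrac32-\frac\lambda{6C}+o(1)\Big\},
\end{equation*}
which completes the proof.
\end{proof}

\subsection{Estimates along the plateau}
The next result is the core of the construction. Unless $d$ becomes negative
near the pole, the shear stress is amplified by an exponentially large
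factor. Note that $8<2e^{3/2}<9$.

\begin{proposition}\label{prop:plateau}
There is an absolute constant $\sigma>0$ such that, in the situation of
Proposition~\ref{prop:reversal}, at least one of the following holds:
\begin{itemize}
\item[(i)] the solution exists on $[0,12\vartheta]$ and $d(12\vartheta)<0$;
\item[(ii)] the solution exists on $[0,2\vartheta]$, it satisfies $d>0$ and
$\tau\ge0$ on $[\vartheta,2\vartheta]$, and
$\tau(2\vartheta)\sin(2\vartheta)\ge2e^{\sigma/h^2}q(\vartheta)>0$.
\end{itemize}
If $\theta_*<\frac h{60}$, then {\rm(i)} holds. If $\theta_*>h$, then the
solution exists on $[0,\frac\pi2]$ and $d>0$ on $[\vartheta,\frac\pi2]$.
\end{proposition}
\begin{proof}
Let $J=[\vartheta,\theta_2]\subset[\vartheta,\frac\pi2]$ be the maximal
interval on which
\begin{equation*}
0\le s\le h^2,\qquad -1\le z\le\tfrac32-\tfrac\eta2 .
\end{equation*}
On $J$ we have $U=1+O(h^2)$, $s=o(\theta)$ and $X=3-z+o(1)$. With the plateau
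\eqref{plateau} we also have $V=(1+o(1))V_0$ and, by \eqref{d},
\begin{equation*}
(d\sin^2\theta)'=(1+o(1))\,V_0\sin^2\theta=(1+o(1))(d_0\sin^2\theta)' .
\end{equation*}
Since $d(\vartheta)=(\frac32+o(1))d_0(\vartheta)$ and
$0\le2d_0\cot\theta\le\frac12V_0$, we obtain
\begin{equation*}
1-o(1)\le\frac d{d_0}\le\tfrac32+o(1),\qquad
\tfrac14-o(1)\le\frac{d'}{V_0}\le1+o(1).
\end{equation*}
Now $d_0\le\frac32$ and $d_0V_0=\frac92\tan^3\frac\theta2$. Hence, on $J$,
\begin{equation}\label{B}
d>0,\qquad \tfrac12h^6\le m\le8h^6,\qquad B\ge\tfrac18\theta^3,\qquad
B\le\theta^3\ \text{ if }\theta\le3\vartheta .
\end{equation}
From \eqref{l} and \eqref{z} we deduce
\begin{equation}\label{growth}
\ell\ge\frac{\frac\eta3s+\frac18\theta^3}{m+s^2}>0,\qquad
-C\beta\le z\le z(\vartheta)\frac{a(\vartheta)}{a}+C\beta .
\end{equation}
From \eqref{s} we see that $s'\le4$, that $s'>0$ where $s=0$, and that
\begin{equation}\label{escape}
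s'\ge\frac75-\frac{s\,\theta^3}{m+s^2}\qquad\text{if }\theta\le3\vartheta .
\end{equation}
Thus $J$ is non-trivial, and either $s(\theta_2)=h^2$ or
$\theta_2=\frac\pi2$. We distinguish two cases.

\emph{Case 1: $s\le81\vartheta^3$ on $J\cap[\vartheta,2\vartheta]$.} Then
$[\vartheta,2\vartheta]\subset J$. Since $\vartheta$ is comparable to $h$,
\eqref{growth} gives $\ell\ge1/(Ch^3)$ on this interval. Hence
\begin{equation*}
a\ge a(\vartheta)\exp\Big(\frac1{Ch^2}\Big)\qquad
\text{on }[\tfrac32\vartheta,2\vartheta].
\end{equation*}
On $J$ we have $(\tau\sin\theta)'=a(3U+\rho-z)\sin\theta\ge a\sin\theta$, and
\eqref{crest} gives $a(\vartheta)\ge\frac23q(\vartheta)>0$. Integration
yields (ii) with a suitable absolute constant $\sigma$.

\emph{Case 2: $s>81\vartheta^3$ at some point of
$J\cap[\vartheta,2\vartheta]$.} From this point on, \eqref{escape} gives
$s'\ge1$. So $\theta_2\le2\vartheta+h^2$ and $s(\theta_2)=h^2$. Using
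$s'\le4$ and \eqref{growth} we find
\begin{equation*}
\int_J\ell\,d\theta\ge\frac\eta{12}\int_0^{h^2}\frac{s\,ds}{8h^6+s^2}
\longrightarrow\infty,
\end{equation*}
and therefore $z(\theta_2)=o(1)$.

We continue the solution in $[\theta_2,12\vartheta]$ as long as
$h^2\le s\le2\theta$ and $|z|\le1$. There \eqref{small} holds, so that
$B=O(hs)$ and $m=O(h^2s^2)$. Hence
\begin{equation*}
s'=\tfrac32+O(h),\qquad
(m+s^2)\,\ell=s\big(\tfrac32-z-s\cot\theta+O(h)\big)\ge-s^2\cot\theta .
\end{equation*}
In particular $\ell\ge-1/\theta$, and \eqref{z} gives
$|z|\le12|z(\theta_2)|+C\beta=o(1)$. The assumed bounds thus persist up to
$12\vartheta$, and Lemma~\ref{lem:exit} yields (i).

If $\theta_*<\frac h{60}$, then $3\vartheta\le\frac h2$. By \eqref{escape} we
then have $s'\ge\frac75-\theta^3/(2\sqrt m)\ge1$ on
$J\cap[\vartheta,3\vartheta]$. So we are in Case~2.

If $\theta_*>h$, then $\vartheta\ge8h$. At a point of $J$ with $s=h^3$,
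\eqref{s} and \eqref{B} would give
\begin{equation*}
(m+s^2)\,s'\le32h^6+2h^6-64h^6<0 .
\end{equation*}
Hence $s<h^3$ on $J$. It follows that $\theta_2=\frac\pi2$, and $d>0$ on $J$
by \eqref{B}.
\end{proof}

\subsection{Choice of the parameters}
We use a standard fact of plane topology, which was introduced into shooting
arguments in~\cite{MS}. Suppose that two disjoint, relatively open subsets of
a closed rectangle contain its left and its right side, respectively. Then
the complement of their union contains a connected set that meets both the
bottom and the top side.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\beta_0:=e^{-\sigma/h^2}$ and $R:=[0,\frac9{10}]\times[0,\beta_0]$. For
large $p$ we have $\beta_0\le e^{-1/h}$ and
$\beta_0\le\exp(-\sigma p^{1/3})$. Let $G\subset R$ be the set where
$\frac h{100}<\theta_*<2h$. On $G$ we have
$\vartheta<10\theta_*<2\vartheta$. We define two sets of parameters
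$(c,\beta)\in R$:
\begin{itemize}
\item $R_-$ consists of the points with $\theta_*<\frac h{60}$, and of the
points of $G$ for which the solution reaches an angle in
$(10\theta_*,\frac\pi2]$ with $d<0$;
\item $R_+$ consists of the points with $\theta_*>h$, and of the points of $G$
for which the solution exists on $[0,\frac\pi2]$ and $d>0$ on
$[10\theta_*,\frac\pi2]$.
\end{itemize}
Both sets are relatively open, since $\theta_*$ and the solution depend
continuously on the parameters. They are disjoint by the last two assertions
of Proposition~\ref{prop:plateau}. By Proposition~\ref{prop:cap}, $R_+$
contains the side $c=0$ and $R_-$ contains the side $c=\frac9{10}$. Hence
$Z:=R\setminus(R_-\cup R_+)$ contains a connected set that meets both
$\{\beta=0\}$ and $\{\beta=\beta_0\}$.

\emph{Step 1: The conditions on $\tau$ and $q$.} Let $(c,\beta)\in Z$. Then
$(c,\beta)\in G$ and alternative (ii) of Proposition~\ref{prop:plateau}
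holds. Moreover, $d\ge0$ from $\vartheta$ on, as long as the solution exists.
By \eqref{d} we have $V>0$ there. Since $bU=d+V\cot\theta$, also $U>0$ for
$\theta<\frac\pi2$.

As long as $\tau\ge0$, the function $q$ is non-increasing, and so
$(\tau\sin\theta)'\ge-q(\vartheta)\sin\theta$. Together with (ii) this shows
that the solution exists up to $\frac\pi2$ and that
\begin{equation}\label{tau}
q\le q(\vartheta)\le\beta_0\,\tau\qquad\text{on }[2\vartheta,\tfrac\pi2].
\end{equation}
In particular $\tau(\frac\pi2)>0$, and $q(\frac\pi2)$ is a continuous function
on $Z$. If $\beta=0$, then $q(\frac\pi2)=q(\vartheta)>0$. If $\beta=\beta_0$,
then
\begin{equation*}
q(\tfrac\pi2)\le q(\vartheta)-3\beta_0\int_{2\vartheta}^{\pi/2}\tau\,d\theta<0 .
\end{equation*}
We can therefore fix $(c,\beta)\in Z$ with $0<\beta<\beta_0$ and
$q(\frac\pi2)=0$. Then $q\ge0$ on $[\vartheta,\frac\pi2]$.

\emph{Step 2: The condition on $d$.} As $(c,\beta)\notin R_+$, the function
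$d$ vanishes at some $\bar\theta\in(2\vartheta,\frac\pi2]$. Suppose that
$\bar\theta<\frac\pi2$. Then $d'(\bar\theta)=0$ and $d''(\bar\theta)\ge0$. This
contradicts Lemma~\ref{lem:contact} once we have shown that
\begin{equation}\label{claim}
q(\bar\theta)\le\tfrac12x\,\tau(\bar\theta),\qquad
\text{where }x:=\cot\bar\theta .
\end{equation}
For $x\ge2\beta_0$ this follows from \eqref{tau}.

Let $x<2\beta_0$ and $\bar s:=s(\bar\theta)>0$. We work on
$[\bar\theta,\frac\pi2]$, whose length is at most $x$. By \eqref{contact} we
have $U(\bar\theta)\le2x\bar s$ and $V(\bar\theta)\le4\bar s$. Since
$U'\le\gamma V$, $V'\le2bU$ and $0\le d\le bU$, we get $U+d\le Cx\bar s$. From
$(\tau\sin\theta)'\ge-q(\vartheta)\ge-\beta_0\tau(\bar\theta)$ we get
$\tau\ge\frac12\tau(\bar\theta)$.

This forces $s>\frac14\bar s$. Indeed, $0\le s\le\frac14\bar s$ would imply
$N\le N(\bar\theta)$, and then $\tau\le\frac14\tau(\bar\theta)$. Consequently
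$a(U+d)\le Cx\tau$. As $q\ge0$, we deduce $\tau'\le Cx\tau$, and so
$\tau\le2\tau(\bar\theta)$. Using $q(\frac\pi2)=0$ we arrive at
\begin{equation*}
q(\bar\theta)=\beta\int_{\bar\theta}^{\pi/2}
\big(2ad\cot\theta+(3+\beta)\tau\big)\,d\theta\le C\beta x\,\tau(\bar\theta).
\end{equation*}
This proves \eqref{claim}. Hence $\bar\theta=\frac\pi2$, and \eqref{equator}
holds.

\emph{Step 3: The flow.} We extend the solution to $[0,\pi]$ by reflection,
and define $\bu$ and $P$ by \eqref{ansatz} and \eqref{pressure} with
$\Sigma=-q/\beta$. We have $N>0$ everywhere. Since
$\sin\theta\,\be_\theta=\cos\theta\,\be_r-\be_3$,
Proposition~\ref{prop:pole} shows that $\bu$ and $P$ are analytic on the axis
too, except at the origin. The equations hold off the axis, and by continuity
in $\R^3\setminus\{0\}$. As $\nabla\bu$ and $\bT$ are locally bounded, they hold
in $\R^3$ in the sense of distributions.

Since $\theta_*<2h$, Proposition~\ref{prop:cap} gives $c>\beta$. Thus
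$P(\be_3)=c/\beta-\frac12\neq0$. The remaining assertions follow from
homogeneity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By homogeneity, $\curl(\bu\times\bx)=(3+\gamma)\bu$. Take
$\xi\in C_0^\infty(\Omega)$ with $\xi=1$ near $0$, and set
\begin{equation*}
\bv_0:=\tfrac1{3+\gamma}\curl(\xi\,\bu\times\bx),\qquad
\bff:=-\divo\bS_0(\bD\bv_0)+\nabla(\xi P).
\end{equation*}
Then $\bff$ vanishes near $0$. It belongs to $C^1_0(\Omega)$ because $\bS_0$ is
of class $C^2$.

Testing the equations for $\bv_\delta$ and $\bv_0$ with $\bv_\delta-\bv_0$ and
using the monotonicity of $\bS_\delta$, we get
\begin{equation*}
\|\bD\bv_\delta-\bD\bv_0\|_p^{p-1}
\le C(p)\|\bS_\delta(\bD\bv_0)-\bS_0(\bD\bv_0)\|_{p'}\longrightarrow0 .
\end{equation*}
A bound for $\bS_\delta(\bD\bv_\delta)$ in $C^{0,\mu}(B)$ along a sequence
$\delta\to0$ would thus imply $\bS_0(\bD\bv_0)\in C^{0,\mu}(B)$. This
contradicts Theorem~\ref{thm:power}.
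\end{proof}

\subsection{The widely degenerate case}\label{sec:flat}
We now turn to case \eqref{caseB} and take $q=0$. The plateau is then an exact
solution as long as $N\le1$, and a single shooting parameter suffices.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\theta_0\in(0,\frac\pi2)$ and
$U_0:=(1+3\tan^4\frac{\theta_0}2)^{-1/2}$. On $[0,\theta_0]$ we set
\begin{equation*}
U=U_0,\qquad V=U_0V_0,\qquad d=U_0d_0,\qquad s=0 .
\end{equation*}
There $N$ increases to the value $N(\theta_0)=1$. Hence $a=\tau=0$, and
\eqref{ode} holds.

\emph{Step 1: Continuation beyond $\theta_0$.} For $N>1$ close to $1$ we have
\begin{equation*}
m=\frac{3N^2(N-1)}{4((p-2)N+1)} .
\end{equation*}
This expression is analytic and increasing near $N=1$. Furthermore,
$X=3U-s\cot\theta$ and $B=d\,(V-3s-2d\cot\theta)$. Consider the analytic vector
field
\begin{gather*}
\dot\theta=m+s^2,\qquad \dot U=-2s\,\dot\theta,\qquad
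\dot V=(3U-V\cot\theta)\,\dot\theta,\\
\dot s=mX+\tfrac32Us^2-sB .
\end{gather*}
Along its orbits $\frac34N\dot N=m\big(s(X-\frac32U)+B\big)$. By
\eqref{basic}--\eqref{l}, the orbits with $N>1$ correspond to solutions of
\eqref{ode}.

The surface $\{N=1,\ s=0\}$ consists of equilibria and contains the end point
of the plateau. At that point $B=U_0^2d_0d_0'>0$. In the directions normal to
the surface, the linearization is
\begin{equation*}
\dot m=\frac B{p-1}\,m,\qquad \dot s=3Um-Bs .
\end{equation*}
Thus the surface is normally hyperbolic there. Each nearby equilibrium has a
one-dimensional local unstable manifold, which depends continuously on the
equilibrium~\cite{Fe}. On one of its two branches $m>0$ and $s>0$. This branch
continues the plateau by a solution with $\tau>0$, in such a way that $U$, $V$,
$s$ and $\tau$ are continuous at $\theta_0$. The continuation depends
continuously on $\theta_0$.

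Suppose that $d\ge0$ on an interval starting at $\theta_0$. As before,
\eqref{d} gives $V>0$ there, and $U>0$ for $\theta<\frac\pi2$. So
$\tau\sin\theta$ increases, $U\le1$, and $d\le\frac32$. It follows that
$aU\le(N-1)^{p-1}\le C(p)(1+\tau)$, so $\tau$ and $s$ remain bounded. Hence the
solution exists up to $\frac\pi2$ unless $d$ becomes negative earlier.

Let $I_-$ be the set of those $\theta_0$ for which $d$ becomes negative in
$(\theta_0,\frac\pi2]$. Let $I_+$ be the set of those for which $d>0$ on
$[\theta_0,\frac\pi2]$. These sets are open and disjoint.

As $\theta_0\to\frac\pi2$ we have $d(\theta_0)\to\frac34$. The above bound on
$s$, and hence a bound on $d'$, is uniform for such $\theta_0$. So $I_+$ is not
empty.

\emph{Step 2: Small values of $\theta_0$ belong to $I_-$.} In this step $p$ is
fixed, constants may depend on $p$, and $o(1)$ refers to $\theta_0\to0$. Let
$J$ be the maximal interval in $[\theta_0,2\theta_0]$, starting at $\theta_0$,
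on which $s\le\theta_0^2$. On $J$ we have
\begin{equation*}
U,\,N=1+o(1),\qquad X=3+o(1),\qquad B=\big(\tfrac9{32}+o(1)\big)\theta^3 .
\end{equation*}
The function $n:=\frac38(N^2-1)$ is comparable to $m$. By
\eqref{basic}--\eqref{l},
\begin{equation}\label{n}
\begin{gathered}
n=\frac{s^2}2+\int_{\theta_0}^\theta\big(B-\tfrac32Us\big),\qquad
n'\ge\frac{m}{m+s^2}\,\frac{\theta_0^3}4,\\
s'\ge\frac75-\frac{8\theta_0^3s}{m+s^2}.
\end{gathered}
\end{equation}
As long as $s\le\theta_0^3/10$, the first formula gives
$n\ge\frac12s^2+\frac1{10}\theta_0^3(\theta-\theta_0)$. So the increasing
function $n$ reaches $\theta_0^6/200$ no later than at $\theta_0+\theta_0^3$.
From then on $n'\ge\theta_0^3/C$ as long as $s\le24\theta_0^3$. At some angle
$\theta_0+O(\theta_0^3)$ we therefore have
\begin{equation*}
s\ge24\theta_0^3\qquad\text{or}\qquad m\ge128\theta_0^6 .
\end{equation*}
By \eqref{n}, either inequality implies $s'\ge1$ and persists on the rest of
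$J$. Hence $s$ reaches the value $\theta_0^2$ at an angle
$\theta_0+O(\theta_0^2)$.

We continue up to $12\theta_0$ as long as $\theta_0^2\le s\le\frac85\theta$.
There $U,N=1+o(1)$ and $B=O(\theta_0^3)=o(s)$. By \eqref{s}, $s'$ is a convex
combination of $3-s/\theta+o(1)$ and $\frac32+o(1)$. So $s'\ge1$, and
$s'<\frac85$ where $s=\frac85\theta$. Both bounds on $s$ thus persist, and
Lemma~\ref{lem:exit} with $\vartheta=\theta_0$ gives $d(12\theta_0)<0$.

\emph{Step 3: The flow.} Since $(0,\frac\pi2)$ is connected, there is a
$\theta_0\notin I_-\cup I_+$. The corresponding solution exists up to
$\frac\pi2$. On $(\theta_0,\frac\pi2]$ it satisfies $\tau>0$ and $d\ge0$, and
$d$ has a zero. By Lemma~\ref{lem:contact} this zero can only be $\frac\pi2$.
So \eqref{equator} holds.

We extend the solution by reflection and, in accordance with \eqref{Sigma}, put
\begin{equation*}
\Sigma(\theta):=-\int_\theta^{\pi/2}\big(2ad\cot\xi+3\tau\big)\,d\xi .
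\end{equation*}
This function is odd with respect to $\frac\pi2$. On $[0,\theta_0]$ it equals a
negative constant.

The velocity \eqref{ansatz} is homogeneous of degree one and of class $C^1$
outside the origin. The stress $\bT$ is bounded, and it is continuous outside
the origin. It is a constant multiple of the identity in each of the cones
$\theta<\theta_0$ and $\theta>\pi-\theta_0$. Between them it is smooth and
divergence free, with $T_{r\theta}=-\tau\ne0$. Hence $\divo\bT=\mathbf0$ in
$\R^3$ in the sense of distributions, and the flow has all the asserted
properties.
\end{proof}

\end{document}
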